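\documentclass[onecolumn,amsmath,amssymb,a4paper,pre]{revtex4}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}
\title{A system size expansion that holds to all orders through absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A large population that decays towards an absorbing state is usually
described by two separate approximations: a Gaussian one at early
times, and a diffusion or a branching process close to extinction. We
construct a single system size expansion, for one or several
interacting species, that covers both regimes and the crossover between
them. We prove that, for a system of size $N$, its truncation at any
order $K$ differs from the solution of the master equation by
$O(N^{-(K+1)/2})$ in total variation, uniformly in time and in the
initial population size. The survival probability and the distribution
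conditioned on survival are also obtained to all orders. For the
infinite range voter model with speciation we compute the first two
terms, show that the error bound for the leading one is sharp, and show
that the diffusion approximation proposed earlier keeps a finite error
as $N\to\infty$.
\end{abstract}

\maketitle

Master equations for interacting individuals can rarely be solved, and
much of what is known about them comes from expansions in the size $N$
of the system. In van Kampen's method \cite{vanKampen} the population is
written as a deterministic part $N\phi$ plus a fluctuation of order
$\sqrt N$, which is Gaussian to leading order. This picture is rigorous
on bounded time intervals \cite{kurtz}. A population attracted by an
absorbing state, however, is reduced to a few individuals after a time
of order $\ln N$. Its fluctuations are then as large as its mean, and
its discreteness matters.

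Di Patti, Azaele, Banavar and Maritan \cite{DABM} addressed this problem
with the ansatz $n=N\phi+N^\alpha\xi$. They took $\alpha=1/2$ at early
times and $\alpha=0$ at late times, where they obtained a Fokker--Planck
equation with a linear diffusion coefficient. Their two regimes are
separated by a window in which neither applies, and no error estimate
is given. Higher orders of the standard expansion were later used for
the same problem \cite{cianci}, and formal series with discrete support
were derived in Ref.~\cite{thomas}. The closest rigorous result is due
to Barbour, Hamza, Kaspi and Klebaner \cite{BHKK}, who also allow some
species to persist. They follow the deterministic path until the dying
population is of order $N^{7/12}$, and then couple it to a branching
process with probability tending to one. This gives a Gumbel law for the
extinction time. That law has also been proved for a nearly critical
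epidemic \cite{BHL}, and the leading corrections to its cumulants have
been estimated for one species \cite{hathcock}. To our knowledge, no
expansion of the distribution itself has been shown to hold from the
initial time through extinction.

Here we construct such an expansion and bound its error at every order.
We consider $d$ species with abundances $n=(n_1,\dots,n_d)$. Each
individual of species $i$ is replaced, at rate $\beta_{ik}(n/N)$, by a
family of composition $k$, taken from a finite subset of $\mathbb N^d$.
This includes deaths, births of any litter size and changes of type, all
with density dependent rates. The master equation is
\begin{equation}\label{eq:ME}
\frac{d}{d\tau}P_n=\sum_{i,k}\big(\mathcal E^{e_i-k}-1\big)
\big[n_i\beta_{ik}(n/N)P_n\big],\qquad P_n(0)=\delta_{n,n_0},
\end{equation}
where $\mathcal E^rf(n)=f(n+r)$ and $e_i$ is the $i$th unit vector. The
macroscopic law is
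\begin{equation}\label{eq:macro}
\dot\phi=M(\phi)\phi,\qquad \phi(0)=n_0/N,\qquad
M_{li}(x)=\sum_k\beta_{ik}(x)(k-e_i)_l .
\end{equation}
Its Jacobian is $M+B$, where
\begin{equation}
B_{lj}(x)=\sum_{i,k}x_i\frac{\partial\beta_{ik}}{\partial x_j}(x)\,(k-e_i)_l
=O(|x|)
\end{equation}
and $|x|=\sum_i|x_i|$.

We assume that both the jumps and the macroscopic law keep the density
in a compact convex set $\Omega\subset[0,\infty)^d$ containing the
origin. The rates are smooth near $\Omega$ and nonnegative on it. We
further assume that
\begin{enumerate}
\item[(i)] the death rates $\beta_{i0}$ are positive on $\Omega$;
\item[(ii)] $M(0)u=-\mu u$ for some $\mu>0$ and some vector $u$ with
positive entries;
\item[(iii)] every solution of Eq.~(\ref{eq:macro}) in $\Omega$ tends to zero;
\item[(iv)] $n_{0,i}\ge c_0|n_0|>0$ for all $i$, with $c_0$ fixed.
\end{enumerate}
Condition (ii) holds whenever $M(0)$ is irreducible and stable, by the
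Perron--Frobenius theorem, and also for neutral species, where
$M(0)$ is $-\mu$ times the identity. The rates may depend smoothly on
$1/N$, provided the assumptions hold up to and including $1/N=0$ with
$\mu$ and $u$ continuous. The birth and death equation of
Ref.~\cite{DABM} is the case $d=1$, with transition rates
$T_-(x)=x\beta_{10}(x)$ and $T_+(x)=x\beta_{12}(x)$ and with $\tau=t/N$.
There (i)--(iii) say only that $T_->T_+$ away from zero and
$T_-'(0)>T_+'(0)$, while (iv) allows every $n_0\ge1$.

Instead of rescaling $n$, we expand the characteristic function
$G(\theta)=\av{e^{\ii\theta\cdot n(\tau)}}$, $\theta\in[-\pi,\pi]^d$. For
given $\tau$ and $\theta$, let $z(s)\in\mathbb C^d$ solve, backwards from
$z_j(\tau)=e^{\ii\theta_j}$,
\begin{equation}\label{eq:z}
-\dot z_j=\sum_k\beta_{jk}(\phi)\,(z^k-z_j)+\ii\omega_jz_j,\qquad
\omega=B(\phi)^{T}\,\mathrm{Im}\,z,
\end{equation}
where $z^k=\prod_jz_j^{k_j}$. The leading term of the expansion is
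\begin{equation}\label{eq:G0}
G_0(\theta)=e^{\ii A(0)}z(0)^{n_0},\qquad
A(s)=-N\int_s^\tau\omega\cdot\phi\,ds' .
\end{equation}
Without $\omega$ this describes a branching process whose rates are
frozen along the macroscopic path, a familiar object in mean field theory
\cite{meanfield}. That process has in general the wrong variance, since
it ignores the feedback $B$ of the fluctuations on the rates. The term in
$\omega$ restores the feedback. We have written it as a rotation, so that
$z$ stays in the polydisc $|z_j|\le1$. This is what allows one formula to
serve for all $\theta$ and all times.

To obtain the corrections we use the operator algebra of Doi and Peliti
\cite{doi}. The scheme is analogous to the propagation of semiclassical
wave packets \cite{hagedorn}, and its terms resemble those of
Poisson--Charlier series \cite{BKN}. Put $\chi_j=N\phi_j\bar z_j$,
$w_j=1-|z_j|^2$ and $y=n-N\phi$. To a polynomial $Q(v)$ in $d$ variables,
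with coefficients depending on $s$ and $\theta$, we associate the function
\begin{equation}\label{eq:bracket}
[Q](s,n)=e^{\ii A}\,Q(\partial_h)\big\{(z+h)^ne^{-\chi\cdot h}\big\}\Big|_{h=0}.
\end{equation}
Let $\partial_j=\partial/\partial v_j$, $a_j=v_j+\chi_j$ and
$b_j=z_j+\partial_j$. Multiplying the braces by $h_j$ amounts to applying
$\partial_j$ to $Q$, and differentiating $(z+h)^n$ amounts to multiplying
$Q$ by $a_j$. Hence $n_i[Q](s,n+k-e_i)=[a_ib^kQ](s,n)$, and
\begin{align}
n_i\big(\mathcal E^{k-e_i}-1\big)[Q]&=[\Delta_{ik}Q],
&\Delta_{ik}&=a_i(b^k-b_i),\label{eq:rules}\\
y_j[Q]&=[Y_jQ],
&Y_j&=z_jv_j+a_j\partial_j-N\phi_jw_j .\nonumber
\end{align}
In the same way,
\begin{equation}\label{eq:ds}
\partial_s[Q]=\big[(\partial_s+\ii\dot A+\dot z\cdot a-\dot\chi\cdot\partial)Q\big].
\end{equation}

Let $L=\sum_{i,k}\beta_{ik}(n/N)\,n_i(\mathcal E^{k-e_i}-1)$ be the
generator of the process. We expand $\beta_{ik}(\phi+y/N)$ in the Taylor
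terms $N^{-p}\beta_{ik}^{(p)}(y)$, where
$\beta_{ik}^{(p)}(y)=(y\cdot\nabla)^p\beta_{ik}(\phi)/p!$. From the term
$p=1$ we single out $\sum_{l,j}B_{lj}Y_j(\ii\,\mathrm{Im}\,z_l+\partial_l)$
and add it to the term $p=0$ and to Eq.~(\ref{eq:ds}). By
Eqs.~(\ref{eq:z}) and (\ref{eq:G0}), all contributions to this sum that
contain no derivative cancel. Thus $\partial_s+L$ acts on $Q$ as
$\partial_s+H_0+H_1+\cdots$, with
\begin{align}
H_0&=\sum_{i,k}\beta_{ik}(\phi)\,a_i(b^k-z^k-\partial_i)
+\ii\sum_j\omega_ja_j\partial_j+\sum_{l,j}B_{lj}(\phi)Y_j\partial_l
-\dot\chi\cdot\partial,\label{eq:H0}\\
H_p&=\sum_{i,k}\Big\{N^{-p-1}\beta^{(p+1)}_{ik}(Y)\Delta_{ik}
+\delta_{p,1}N^{-1}\beta^{(1)}_{ik}(Y)\Gamma_{ik}\Big\},\qquad p\ge1,
\label{eq:Hp}\\
\Gamma_{ik}&=\Delta_{ik}-N\phi_i\,(k-e_i)\cdot(\ii\,\mathrm{Im}\,z+\partial).
\end{align}
We set $Q_0=1$ and define recursively
\begin{equation}\label{eq:hier}
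-\partial_sQ_j=H_0Q_j+\sum_{p=1}^jH_pQ_{j-p},\qquad Q_j|_{s=\tau}=0 .
\end{equation}
Since $H_0$ does not raise the degree and $H_p$ raises it by at most
$p+2$, the degree of $Q_j$ is at most $3j$. Each order therefore requires
a linear system of ordinary differential equations whose size does not
depend on $N$. The approximation of order $K$ is
\begin{equation}\label{eq:PK}
P^{(K)}_n(\tau)=\int_{[-\pi,\pi]^d}\frac{d\theta}{(2\pi)^d}\,
e^{-\ii\theta\cdot n}\sum_{j=0}^KG_j(\theta),\qquad G_j=[Q_j](0,n_0).
\end{equation}
It is real, because changing the sign of $\theta$ conjugates all
quantities. Its total mass is one, because $z\equiv1$ and $H_p1=0$ at
$\theta=0$. Like an Edgeworth series, it need not be positive.

To state the main result, let
\begin{equation}
m_s=|n_0|e^{-\mu s},\qquad V=m_\tau\min(1,\tau),\qquad
\epsilon=\frac{\sqrt{|n_0|}+\tau}{N}.
\end{equation}
\emph{Under the assumptions above, for every $K\ge0$ there is a constant
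$C_K$, depending only on $K$, the rates and $c_0$, such that for all
sufficiently large $N$, all admissible $n_0$ and all $\tau\ge0$,}
\begin{equation}\label{eq:main}
\sum_{n\in\mathbb Z^d}\big|P_n(\tau)-P^{(K)}_n(\tau)\big|
\le C_K\,\epsilon^{K+1}e^{C_K\tau/N}\min(1,V).
\end{equation}
\emph{In particular, with other constants of the same kind,}
\begin{equation}\label{eq:uniform}
\sup_{\tau\ge0}\sum_{n\in\mathbb Z^d}\big|P_n(\tau)-P^{(K)}_n(\tau)\big|
\le C_K'\Big(\frac{\sqrt{|n_0|}}{N}\Big)^{K+1}\le C_K''\,N^{-(K+1)/2}.
\end{equation}
The small parameter $\sqrt{|n_0|}/N$ ranges from order $N^{-1/2}$ for a
macroscopic population to order $N^{-1}$ for a few individuals. These are
the two values of $N^{\alpha-1}$ in Ref.~\cite{DABM}.

Equation (\ref{eq:uniform}) follows from Eq.~(\ref{eq:main}) because
$\tau=O(\sqrt{|n_0|})$ for $\mu\tau\le2\ln|n_0|$, while
$V\le e^{-\mu\tau/2}$ at later times. We prove Eq.~(\ref{eq:main}) in six
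steps. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if also
$g\lesssim f$. The positive constants $C$ and $c$ may change from line to
line. They may depend on the orders of the moments, derivatives and
polynomials involved, but never on $N$, $n_0$, $\theta$ or the times.

The first step concerns the macroscopic flow $\Phi_t$ and the moments of
$y$. The off-diagonal entries of $M$ are nonnegative, so $e^{M(0)t}$ is a
nonnegative matrix and (ii) gives $|e^{M(0)t}|\lesssim e^{-\mu t}$. By
Gronwall's lemma, an exponential bound on a linear flow survives a
perturbation of its matrix whose norm has a bounded time integral. We
call this fact stability. By (iii) and compactness, all trajectories
reach in a bounded time a neighborhood of the origin in which they decay
exponentially, so $\int_0^\infty|\Phi_t|\,dt\lesssim1$. Stability,
applied to Eq.~(\ref{eq:macro}) and its first two variational equations,
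then gives
\[
|\Phi_t(x)|\lesssim|x|e^{-\mu t},\qquad
|D\Phi_t(x)|+|D^2\Phi_t(x)|\lesssim e^{-\mu t}.
\]
Moreover $M(\phi)u\ge-(\mu+C|\phi|)u$ entrywise. Comparison with a
multiple of $u$, together with (iv), yields
\begin{equation}\label{eq:phi}
N\phi_i(s)\asymp m_s\quad\text{for every } i.
\end{equation}

For fixed $t$, the process $N\Phi_{t-s}(n(s)/N)$ goes from $N\phi(t)$ at
$s=0$ to $n(t)$ at $s=t$. As is standard in mean field error estimates
\cite{gast}, the first order Taylor term of its drift cancels the
explicit time derivative. Hence
\begin{equation}\label{eq:mart}
y(t)=\mathcal M+O(J),\qquad
J=\frac1N\int_0^t|n(s)|e^{-\mu(t-s)}ds\lesssim1 .
\end{equation}
Here $\mathcal M$ is the final value of a centered martingale whose jumps
at time $s$ have size $O(e^{-\mu(t-s)})$ and total rate $O(|n(s)|)$.
Averaging and using Gronwall's lemma, we find for $p\ge1$
\begin{equation}\label{eq:mean}
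\av{|n(t)|}\lesssim m_te^{Ct/N},\qquad
\av{J^p}\lesssim\av{J}\lesssim\frac tN\,m_te^{Ct/N}.
\end{equation}
For $p\ge2$, Kunita's inequality \cite{applebaum} bounds
$\av{|\mathcal M|^p}$ by a constant times the sum of two means: that of
the predictable quadratic variation raised to the power $p/2$, and that
of the sum of the $p$th powers of the jump sizes. With Jensen's
inequality it gives
\[
\av{|\mathcal M|^p}\lesssim
\sup_{s\le t}e^{-p\mu(t-s)/2}\av{|n(s)|^{p/2}}+m_te^{Ct/N}.
\]
Induction over $p=2,4,8,\dots$ now shows that
$\av{|y(t)|^p}\lesssim e^{Ct/N}(m_t^{p/2}+m_t)$ and
$\av{|n(t)|^p}\lesssim e^{Ct/N}(m_t^p+m_t)$. By Eq.~(\ref{eq:mean}) and
H\"older's inequality, for every integer $p\ge1$,
\begin{equation}\label{eq:mom}
\av{|y(s)|^p}\lesssim e^{Cs/N}\rho_p(s),\qquad
\rho_p(s)=\begin{cases}m_s^{p/2},&m_s\ge1,\\ m_s,&m_s\le1.\end{cases}
\end{equation}
We also put $\rho_0=1$ and $\sigma=\max(1,\sqrt{m_s})$.

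The second step concerns $z(s)$. In this step and the next two we work on
an interval $s_0\le s\le\tau$, and $V$ stands for
$m_\tau\min(1,\tau-s_0)$. A value $s_0>0$ will be needed only at the end
of the proof. Equation (\ref{eq:z}) implies
\begin{equation}\label{eq:w}
-\dot w_j=\sum_k\beta_{jk}(\phi)\big(|z^k-z_j|^2+1-|z^k|^2-w_j\big).
\end{equation}
The right side is nonnegative on the face $w_j=0$ of the polydisc, so the
polydisc is invariant backwards in time. In it
$|z^k-1|\le\sum_lk_l|z_l-1|$. Therefore $S=\sum_ju_j|z_j-1|$ obeys
$-\dot S\le(-\mu+C|\phi|)S$, and $|z-1|\lesssim|\theta|e^{-\mu(\tau-s)}$.

The linearization of Eq.~(\ref{eq:z}), viewed as a real system, is
$M(0)^T+O(|\phi|+|z-1|)$, so stability applies to it. The equations for
higher $\theta$ derivatives are forced by products of at least two lower
ones. By induction, every $\theta$ derivative of $z$ is
$O(e^{-\mu(\tau-s)})$. Since $w$ vanishes identically at $s=\tau$, its
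$\theta$ derivatives are $O(e^{-\mu(\tau-s)}\min(1,\tau-s))$. Since
$w\ge0$, it vanishes to second order at $\theta=0$.

We also need a lower bound on $w$. From (i), Eq.~(\ref{eq:w}) and
$1-|z^k|^2\ge k\cdot w-C|w|^2$ we get
\[
-u\cdot\dot w\ge-(\mu+C|\phi|+C|w|)\,u\cdot w+c|z-1|^2 .
\]
Both $|\phi|$ and $|w|$ have bounded integrals. For $\tau-s\le1$ we have
$|z-1|\gtrsim|\theta|$, because $|\dot z|\lesssim|z-1|$. It follows that
\begin{equation}\label{eq:wlow}
m_s|w(s)|\gtrsim m_\tau\min(1,\tau-s)\,|\theta|^2 .
\end{equation}

To keep track of $\theta$ derivatives we put $\lambda=\sqrt{1+V}$ and use,
at each fixed $\theta$, the submultiplicative norm
\[
\|f\|=\sum_{|\gamma|\le d}
\frac{|\partial_\theta^\gamma f(\theta)|}{\gamma!\,\lambda^{|\gamma|}} .
\]
Let $\vartheta=|\theta|+1/\lambda$ and $X=1+V|\theta|^2$, so that
$\vartheta\lesssim1$ and $\lambda^2\vartheta^2\lesssim X$. If $f$
vanishes to order $q\in\{1,2\}$ at $\theta=0$ and its derivatives are
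$O(\Theta)$, Taylor's formula gives $\|f\|\lesssim\vartheta^q\Theta$.
Hence, with $g=\|z-1\|$ and $\kappa=\sigma g$,
\begin{equation}\label{eq:zb}
g\lesssim\vartheta e^{-\mu(\tau-s)},\qquad
m_s\|w\|\lesssim V\vartheta^2\lesssim X,\qquad
\int_{s_0}^\tau(\kappa+\kappa^2)\,ds\lesssim X .
\end{equation}
The last bound follows from
$\kappa^2\lesssim(1+m_\tau)\vartheta^2e^{-\mu(\tau-s)}$.

The third step is to bound the polynomials $Q_j$. For
$Q=\sum_\ell q_\ell v^\ell$ we define
$\|Q\|_s=\sum_\ell\rho_{|\ell|}(s)\|q_\ell\|$, and we use the same symbol
for operator norms on polynomials of bounded degree. Inspection of the
weights, for $m_s\ge1$ and for $m_s\le1$, shows that for every
multi-index $\ell$, including $\ell=0$,
\begin{equation}\label{eq:basic}
\|v_i\partial^\ell\|_s\lesssim\sigma^{1-|\ell|},\qquad
\|m_s\partial^\ell\|_s+\|a_i\partial^\ell\|_s\lesssim\sigma^{2-|\ell|}.
\end{equation}
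Thus $\|Y_j\|_s\lesssim\sigma X$ and
$\|\Delta_{ik}\|_s\lesssim\sigma(1+\kappa)$. Next,
\[
\Gamma_{ik}=v_i(b^k-b_i)+N\phi_i\big\{\bar z_i(b^k-b_i)
-(k-e_i)\cdot(\ii\,\mathrm{Im}\,z+\partial)\big\}.
\]
The braces equal $(k-e_i)\cdot\mathrm{Re}(z-1)$ plus terms of degree at
least two in $z-1$, $\bar z-1$ and $\partial$. Since
$2\,\mathrm{Re}(z_l-1)=-w_l-|z_l-1|^2$, we obtain
$\|\Gamma_{ik}\|_s\lesssim X+\kappa^2$. As $\sigma^2\lesssim N$,
Eq.~(\ref{eq:Hp}) gives
\[
\|H_p\|_s\lesssim(\sigma/N)^pX^C(1+\kappa^2),\qquad p\ge1 .
\]
On the constant polynomial we have in addition
$\|\Delta_{ik}1\|_s+\|\Gamma_{ik}1\|_s\lesssim m_s(g+\|w\|)\lesssim m_\tau$,
because $\rho_1\le m_s$. Hence
$\|H_p1\|_s\lesssim(\sigma/N)^pX^Cm_\tau$. Now $\sigma/N\le\epsilon$ and
$\int_{s_0}^\tau(\sigma/N)\,ds\lesssim\epsilon\min(1,\tau-s_0)$, so that
\begin{equation}\label{eq:Hb}
\int_{s_0}^\tau\|H_p\|_s\,ds\lesssim\epsilon^pX^C,\qquad
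\int_{s_0}^\tau\|H_p1\|_s\,ds\lesssim\epsilon^pX^C\min(1,V).
\end{equation}

We next show that the backward flow $-\partial_sQ=H_0Q$ has norm $O(X^C)$
between any two times of the interval. We split $H_0$ into three parts.

The first part preserves the degree. It has the form
$\sum_{l,i}\{M_{li}(0)+O(|\phi|+g)\}v_i\partial_l$. Without the
perturbation it generates $Q(v)\mapsto Q(e^{M(0)t}v)$, where $t$ is the
elapsed backward time. By stability, it contracts the coefficients of
degree $p$ by $O(e^{-p\mu t})$. For $p\ge1$ the weight $\rho_p$ grows at
most by $e^{\mu t\max(1,p/2)}$. The flow of this part therefore has norm
$O(1)$ in degrees $0$ and $1$, and $O(e^{-\mu t})$ in higher degrees.

The second part consists of the first derivatives with coefficients
independent of $v$. The coefficient of $\partial_l$ is
\[
\sum_{i,k}\beta_{ik}\chi_i\Big(\frac{\partial z^k}{\partial z_l}-\delta_{i,l}\Big)
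+\ii\omega_l\chi_l-N\sum_jB_{lj}\phi_jw_j-\dot\chi_l .
\]
This is a polynomial in $z$ and $\bar z$ with coefficients $O(m_s)$, and
it vanishes at $z=1$ by Eq.~(\ref{eq:macro}). By Eq.~(\ref{eq:basic}),
this part has norm $O(\kappa)$.

The third part consists of terms $a_i\partial^\ell$ with $|\ell|\ge2$ and
bounded coefficients. It has norm $O(1)$, lowers the degree, and
annihilates polynomials of degree at most one.

We now apply variation of constants, starting from the highest degree and
with initial norm one. Since $\int\kappa\,ds\lesssim X$, each component
of degree at least two is $O(X^Ce^{-\mu t/2})$. The component of degree
one is then driven by a term of size $X^C(1+\kappa)e^{-\mu t/2}$. The
constant component is driven by such a term and by one of size
$X^C\kappa$. Both have integrals $O(X^C)$, which proves the claim.
Equations (\ref{eq:hier}) and (\ref{eq:Hb}) then give, by induction,
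\begin{equation}\label{eq:Qb}
\|Q_j\|_s\lesssim\epsilon^jX^C\min(1,V),\qquad j\ge1 .
\end{equation}

The fourth step compares the expansion with the true process. Up to the
phase $e^{\ii A}$, the function $[v^\ell]$ is a product over species of
factors $E_p=\partial_h^p\{(z+h)^ne^{-\chi h}\}|_{h=0}$, where we drop the
species index. Rescaling $h$ by $z$ gives, for $z\neq0$,
\begin{equation}\label{eq:Ep}
E_p=z^{n-p}\,\partial_h^p
\big\{(1+h)^ne^{-nh}e^{(y+N\phi w)h}\big\}\Big|_{h=0}.
\end{equation}
Let $R=1+\sqrt n+|y|+N\phi w$. If $|z|\ge1/2$, Cauchy's estimate on the
circle $|h|=1/(2R)$ gives $|E_p|\lesssim R^p|z|^n$. If $|z|<1/2$, then
$w>3/4$ and $n+N\phi\lesssim R$, and Leibniz's rule applied to the
definition gives $|E_p|\lesssim R^p2^{-n}$. In both cases
$|E_p|\lesssim R^pe^{-nw/2}$, so
\begin{equation}\label{eq:point}
\big|[v^\ell]\big|\lesssim(\sigma+|y|+X)^{|\ell|}e^{-n\cdot w/2}.
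\end{equation}
When $m_s\le1$ and $\ell\ne0$, Leibniz's rule also gives
$|[v^\ell]|\lesssim m_s+|n|^{|\ell|}$.

Derivatives in $\theta$ obey Eq.~(\ref{eq:ds}) with $\theta$ in place of
$s$. The $\theta$ derivatives of $A$, $z$ and $\chi$ are $O(m_\tau)$,
$O(e^{-\mu(\tau-s)})$ and $O(m_se^{-\mu(\tau-s)})$. By
Eq.~(\ref{eq:basic}) and $\lambda\le1+m_\tau$, each derivative of $[Q]$
thus costs at most a factor $C(1+m_\tau)$. Using Eq.~(\ref{eq:mom}) we
conclude that, for $|\gamma|\le d$,
\begin{equation}\label{eq:avQ}
\av{\big|\partial_\theta^\gamma[Q](s,n(s))\big|}
\lesssim(1+m_\tau)^de^{Cs/N}X^C\|Q\|_s .
\end{equation}

Let $U_K=\sum_{j\le K}[Q_j]$. As $U_K(\tau,n)=e^{\ii\theta\cdot n}$, the
master equation gives
\[
G-\av{U_K(s_0,n(s_0))}=\int_{s_0}^\tau\av{(\partial_s+L)U_K(s,n(s))}ds .
\]
We expand the rates up to order $K+2$. By Eq.~(\ref{eq:hier}),
$(\partial_s+L)U_K$ is the sum of the terms $[H_pQ_j]$ with $j\le K$,
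$1\le p\le K+1$ and $j+p>K$, and of the Taylor remainders. Each remainder
is $[\Delta_{ik}Q_j]$ times a factor $O(|y/N|^{K+3})$ that does not
depend on $\theta$. Its derivative of order $\gamma$ is therefore at most
$CN^{-K-3}\sum_l|\partial_\theta^\gamma[Y_l^{K+3}\Delta_{ik}Q_j]|$, and it
is estimated like a term with $p=K+2$. We combine Eqs.~(\ref{eq:Hb}),
(\ref{eq:Qb}) and (\ref{eq:avQ}), and absorb surplus powers of
$\epsilon\lesssim1+\tau/N$ into the exponential. For $|\gamma|\le d$ this
gives
\begin{equation}\label{eq:rem}
\big|\partial_\theta^\gamma\big(G-\av{U_K(s_0,n(s_0))}\big)\big|
\lesssim(1+m_\tau)^dX^C\epsilon^{K+1}e^{C\tau/N}\min(1,V).
\end{equation}

The fifth step gives sharp bounds on the terms $G_j$. We take $s_0=0$ and
write $\widetilde f=e^{-\ii N\theta\cdot\phi(\tau)}f$. We claim that
\begin{equation}\label{eq:Gj}
\|\widetilde G_0\|\lesssim e^{-cV|\theta|^2},\qquad
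\|\widetilde G_j\|\lesssim\epsilon^j\min(1,V)\,e^{-cV|\theta|^2},\quad j\ge1 .
\end{equation}
If $|n_0|$ is bounded, so are $V$ and all the $\theta$ derivatives
involved, and the claim follows from Eq.~(\ref{eq:Qb}). By (iv) we may
thus assume $n_{0,i}\ge3j+d$ for all $i$. At $s=0$ we have $y=0$ and
$N\phi=n_0$. The derivative in Eq.~(\ref{eq:Ep}) is then a combination of
terms $n^q(nw)^{q'}$ with $2q+q'\le p$, and the formula extends to $z=0$
by continuity. Hence $[v^\ell](0,n_0)$ equals
$e^{\ii A(0)}z(0)^{n_0-\ell}$ times a factor of norm
$O(\rho_{|\ell|}(0)X^{|\ell|})$.

It remains to remove the fast phase. By Eq.~(\ref{eq:z}), the part of
$z(s)-1$ linear in $\theta$ is $\ii\theta_s$, where $\theta_s$ is the
real solution of $-\dot\theta_s=(M+B)^T\theta_s$ with
$\theta_\tau=\theta$. Since
$\frac{d}{ds}(\theta_s\cdot\phi)=-\theta_s\cdot B\phi$, we have
\begin{equation}\label{eq:phase}
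e^{-\ii N\theta\cdot\phi(\tau)}e^{\ii A(0)}z(0)^{n_0-\ell}
=e^{\ii\psi-\ii\ell\cdot\theta_0}\,\zeta^{n_0-\ell},
\end{equation}
where
\[
\psi=-N\int_0^\tau(\mathrm{Im}\,z-\theta_s)\cdot B\phi\,ds,\qquad
\zeta_i=z_i(0)e^{-\ii(\theta_0)_i}.
\]
The real function $\psi$ and the vector $\zeta-1$ vanish to second order
at $\theta=0$. The derivatives of $\psi$ are
$O(m_\tau\int_0^\tau|\phi|\,ds)=O(V)$. Those of $\zeta$ are
$O(e^{-\mu\tau}\min(1,\tau))=O(V/|n_0|)$, because
$z_i(s)e^{-\ii(\theta_s)_i}$ equals one at $s=\tau$. Hence
$\|\psi\|+|n_0|\,\|\zeta-1\|\lesssim X$. Differentiating at most $d$
times, we see that the norm of Eq.~(\ref{eq:phase}) is at most
\[
CX^d\prod_i|z_i(0)|^{n_{0,i}-\ell_i-d}
\lesssim X^de^{-n_0\cdot w(0)/2}\lesssim X^de^{-cV|\theta|^2},
\]
by (iv) and Eq.~(\ref{eq:wlow}). Powers of $X$ are absorbed by reducing
$c$, and Eq.~(\ref{eq:Qb}) gives Eq.~(\ref{eq:Gj}).

The last step is the Fourier inversion. Let $f$ be smooth and periodic,
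with Fourier coefficients $f_n$. The Cauchy--Schwarz inequality with the
weight $(1+|n-N\phi(\tau)|/\lambda)^d$, followed by Parseval's identity,
gives
\begin{equation}\label{eq:fourier}
\sum_n|f_n|\lesssim\lambda^{d/2}
\Big(\int_{[-\pi,\pi]^d}\|\widetilde f\|^2d\theta\Big)^{1/2}.
\end{equation}
If $m_\tau\le1$, then $\lambda$, $X$ and $N\phi(\tau)$ are bounded, and
Eq.~(\ref{eq:rem}) with $s_0=0$ proves Eq.~(\ref{eq:main}).

If $m_\tau>1$, then $\mu\tau\le\ln|n_0|$ and
$N^{-1}\le\epsilon\lesssim N^{-1/2}$. In this case we expand further, to
order $K'=K+6d+2$. By Eqs.~(\ref{eq:Gj}) and (\ref{eq:fourier}), the terms
with $K<j\le K'$ contribute $O(\epsilon^{K+1}\min(1,V))$. For the rest,
$\mathcal R=G-\sum_{j\le K'}G_j$, we show that
\begin{equation}\label{eq:R}
|\partial_\theta^\gamma\mathcal R|\lesssim N^{d+1}\epsilon^{K'+1}\min(1,V),
\qquad|\gamma|\le d .
\end{equation}
Choose $\eta>0$ so small that the factor $X^C$ in Eq.~(\ref{eq:rem}), at
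order $K'$, is $O(N)$ whenever $X\le1+N^\eta$. For
$V|\theta|^2\le N^\eta$, Eq.~(\ref{eq:R}) is then Eq.~(\ref{eq:rem}) with
$s_0=0$.

For $V|\theta|^2>N^\eta$ we have $V\gtrsim N^\eta$. By Eq.~(\ref{eq:Gj}),
all the $\partial_\theta^\gamma G_j$ are then smaller than any power of
$1/N$. To bound $G$ itself, we choose $s_0$ by
$m_\tau(\tau-s_0)|\theta|^2=N^\eta$, so that $\tau-s_0<\min(1,\tau)$, and
keep it fixed when differentiating. On this shorter interval
$X=1+N^\eta$, and the right side of Eq.~(\ref{eq:rem}) is again
$O(N^{d+1}\epsilon^{K'+1})$. By Eqs.~(\ref{eq:Qb}) and (\ref{eq:point}),
\[
|\partial_\theta^\gamma U_{K'}(s_0,n)|\lesssim N^Ce^{-n\cdot w(s_0)/2}.
\]
If $n_i\ge N\phi_i(s_0)/2$ for all $i$, the exponential is at most
$e^{-cN^\eta}$, by Eqs.~(\ref{eq:phi}) and (\ref{eq:wlow}). By
Eq.~(\ref{eq:mom}), the complementary event has probability
$O(m_{s_0}^{-p/2})=O(N^{-\eta p/2})$ for every $p$. The average of
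$\partial_\theta^\gamma U_{K'}(s_0,n(s_0))$ is therefore also smaller than
any power of $1/N$. Since $\epsilon\ge1/N$, this proves Eq.~(\ref{eq:R}).

Passing from $\mathcal R$ to $\widetilde{\mathcal R}$ costs a factor
$O(N^d)$, and $\lambda^{d/2}\lesssim N^d$. Equation (\ref{eq:fourier})
thus gives
\[
\sum_n|\mathcal R_n|\lesssim N^{3d+1}\epsilon^{K'+1}\min(1,V)
\lesssim\epsilon^{K+1}\min(1,V),
\]
and the proof of Eq.~(\ref{eq:main}) is complete.

For a birth and death process with one species, Eq.~(\ref{eq:uniform})
does not require a bounded state space or global attraction. Suppose that
$T_-'(0)>T_+'(0)$, that $T_->T_+$ on $(0,x_1]$, and that
$\phi(0)\le x_0<x_1$. We may switch the births off smoothly inside the
interval $((x_0+x_1)/2,x_1)$. This leaves $P^{(K)}$ unchanged. By the
gambler's ruin formula the process ever reaches that interval only with
probability $O(e^{-cN})$, so Eq.~(\ref{eq:uniform}) still holds.

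We now apply the expansion to the infinite range voter model with
speciation rate $0<\nu<1$, the example of Ref.~\cite{DABM}. It belongs to
the family of Moran models, for which spectral representations are known
\cite{karlin}. With $\beta=(1-\nu)N/(N-1)$, its birth and death rates per
individual are $\beta(1-x)$ and $\beta(1-x)+\nu$, on $\Omega=[0,1]$. Thus
$M=-\nu$, $B=0$ and $N\phi(s)=m_s=n_0e^{-\nu s}$, and the assumptions hold
for all $1\le n_0\le N$. Equation (\ref{eq:z}) is a Riccati equation,
with solution $1-z(s)=e^{\nu s}f/(1-\Lambda_sf)$, where
\begin{equation}
f=\frac{1-e^{\ii\theta}}{e^{\nu\tau}+\Lambda_\tau(1-e^{\ii\theta})},\qquad
\Lambda_s=\beta\Big(\frac{e^{\nu s}-1}{\nu}-\frac{n_0}{N}s\Big).
\end{equation}
Hence $G_0=(1-f)^{n_0}$. This is Kendall's law for a linear birth and
death process with time dependent rates \cite{kendall}. With
$q=1/(e^{\nu\tau}+\Lambda_\tau)$ and $r=\Lambda_\tau q$, it reads
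$P_0^{(0)}=(1-q)^{n_0}$ and
\begin{equation}\label{eq:voter}
P^{(0)}_n=\sum_{l=1}^{\min(n,n_0)}\binom{n_0}{l}\binom{n-1}{l-1}
q^l(1-q)^{n_0-l}(1-r)^lr^{n-l},\qquad n\ge1 .
\end{equation}
By Eq.~(\ref{eq:uniform}), this one probability distribution is within
$O(\sqrt{n_0}/N)$ of the exact solution at all times, including the
window left open in Ref.~\cite{DABM}.

In this model $H_1$ represents the difference between the true generator
and the linear one. This difference maps $z^n$ to
$-(\beta/N)(1-z)^2(n-m_s)\,nz^{n-1}$. By Eq.~(\ref{eq:hier}), $G_1$ is the
time integral of the average of this expression over the linear process,
evaluated at $z=z(s)$. Differentiating Kendall's generating function
twice, we find
\begin{align}
G_1&=-\frac{\beta}{N}\,n_0f^2(1-f)^{n_0-2}\int_0^\tau I(s)\,ds,\label{eq:G1}\\
I(s)&=\big[1-(\Lambda_s+e^{\nu s})f\big]
\big[(n_0-1)(1-\Lambda_sf)+2\Lambda_s(1-f)\big]+(e^{\nu s}-n_0)(1-f).\nonumber
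\end{align}
Including this term reduces the error to $O(n_0/N^2)$ at all times.

Equation (\ref{eq:G1}) also shows that the bound (\ref{eq:uniform}) is
sharp for $K=0$. Fix $\tau>0$ and take $n_0\asymp N$ and
$\theta=N^{-1/2}$. Then $|f|\asymp N^{-1/2}$, $|1-f|^{n_0}\asymp1$ and
$I=-n_0f(2\Lambda_s+e^{\nu s}-1)+O(1)$, so $|G_1|\asymp N^{-1/2}$. Since
$G-G_0-G_1=O(1/N)$, we obtain
$\sum_n|P_n-P_n^{(0)}|\ge|G-G_0|\gtrsim N^{-1/2}$.

Finally, we consider the survival probability $P_S=1-P_0$, first for the
general model. For $\tau\le cN$ with $c$ small, Eqs.~(\ref{eq:phi}),
(\ref{eq:mart}) and (\ref{eq:mean}) give $\av{|n(\tau)|}\gtrsim m_\tau$.
Together with Eq.~(\ref{eq:mom}), this yields
$P_S\ge\av{|n|}^2/\av{|n|^2}\gtrsim\min(1,m_\tau)$. The last factor in
Eq.~(\ref{eq:main}) therefore turns the absolute error into a relative
one. With $P_S^{(K)}=1-P_0^{(K)}$, and $c$ small enough for the given $K$,
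we have for all $\tau\le cN$
\begin{equation}\label{eq:surv}
\frac{P_S^{(K)}(\tau)}{P_S(\tau)}=1+O(\epsilon^{K+1}),\qquad
\sum_{n\ne0}\bigg|\frac{P_n(\tau)}{P_S(\tau)}
-\frac{P^{(K)}_n(\tau)}{P_S^{(K)}(\tau)}\bigg|=O(\epsilon^{K+1}).
\end{equation}
The expansion thus describes the lifetime and the rare surviving
populations at all times $\tau=o(N)$, far beyond the typical extinction
time.

For the voter model Eq.~(\ref{eq:surv}) gives
$P_S=[1-(1-q)^{n_0}][1+O(\epsilon)]$. As $N\to\infty$ at fixed $n_0$ and
$\tau$, this reduces to the survival probability quoted in
Ref.~\cite{DABM}. If instead $N$ and $n_0$ tend to infinity with
$n_0e^{-\nu\tau}=m$ fixed, then $n_0q\to\nu m$ and
\begin{equation}
P_S\longrightarrow1-e^{-\nu m}.
\end{equation}
The Fokker--Planck equation of Ref.~\cite{DABM} has drift $-\nu\xi$ and
diffusion coefficient $D\xi$, with $D=(2-\nu)/2$. Its survival
probability is $1-\exp[-\nu n_0/(D(e^{\nu\tau}-1))]$, which tends to
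$1-e^{-2\nu m/(2-\nu)}$ in the same limit. At fixed $\nu$ its error
therefore does not vanish with the system size. The two exponents differ
by a relative amount of order $\nu$, which is consistent with the good
agreement reported there for $\nu=0.01$. A similar failure of
Fokker--Planck equations away from threshold is known for mean extinction
times \cite{doering}.

In summary, the Gaussian and the discrete stages of the decay towards an
absorbing state are described by one expansion, Eq.~(\ref{eq:PK}), whose
error at every order is bounded in total variation uniformly in time. The
constants in our bounds are not claimed to be uniform as $\mu\to0$. The
proof does not cover events that remove two individuals at once, or
species that decay at different exponential rates or persist while others
die out.

\end{document}
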